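\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bu}{^{\bullet}}
\DeclareMathOperator{\sn}{sn}

\title{All strongly multilinear two-component versions\\
of the ABS lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the pairs of quad equations for two fields $y,z$ that are
symmetric under $y\leftrightarrow z$ and that, when solved for any corner,
are multilinear and reduce to a given scalar equation at $z=y$. The problem
was posed by Hietarinta, who treated H1, H3, Q1 and Q3 within a quadratic
ansatz and left H2, Q2 and Q4 open. We use no ansatz, and show that for an
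arbitrary scalar equation every such pair comes from a determinantal
representation of it. For the H and Q lists of Adler, Bobenko and Suris this
gives three types: the eight known replacement pairs; sixteen one-parameter
families, which exist for every equation including Q4; and triangular
three-parameter families, which exist exactly for H1, H2, H3, Q1 and Q3 with
$\delta=0$. We then determine which of these pairs can be completed to a
consistent cube. Besides the even replacement pairs, they are all triangular
versions of H1, Q1 and Q3 with $\delta=0$, and two of the four triangular
families of H3 with $\delta=0$. Hietarinta's exceptional version of H2 is not
among them, although it has the same algebraic entropy as H2.
\end{abstract}

\section{Introduction}

A quad equation relates the values of a field at the four corners of each
elementary square of $\mathbb Z^2$. We indicate shifts by subscripts, so the
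corners are $0,1,2,12$ and the values are $u=u_0,u_1,u_2,u_{12}$. We work over
$\C$, and \emph{multilinear} means of degree at most one in each variable.

\begin{definition}\label{D1}
A \emph{scalar quad equation} is an equation $Q(u,u_1,u_2,u_{12})=0$, where
$Q$ is an irreducible multilinear polynomial that contains all four variables.
\end{definition}

To test integrability one adds a third direction \cite{HJN}. Equations are put
on the \emph{bottom} $\{0,1,2,12\}$, the \emph{back} $\{0,2,3,23\}$ and the
\emph{left} face $\{0,1,3,13\}$ of a cube, and their shifts are put on the
\emph{top}, the \emph{front} and the \emph{right} face. The cube is
\emph{consistent} (CAC) if the three values of $u_{123}$ obtained from
$u,u_1,u_2,u_3$ coincide. The H and Q lists of Adler, Bobenko and Suris (ABS)
\cite{ABS03} consist of the following polynomials $Q$:
\begin{align*}
\text{H1:}\ \ &(u-u_{12})(u_2-u_1)-p_1^2+p_2^2,\\
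\text{H2:}\ \ &(u-u_{12})(u_1-u_2)-(p_1-p_2)(u+u_1+u_2+u_{12}+p_1+p_2),\\
\text{H3:}\ \ &p_1(uu_1+u_2u_{12})-p_2(uu_2+u_1u_{12})-\delta^2(p_1^2-p_2^2),\\
\text{Q1:}\ \ &p_1(u-u_2)(u_1-u_{12})-p_2(u-u_1)(u_2-u_{12})
   +\delta^2p_1p_2(p_1-p_2),\\
\text{Q2:}\ \ &p_1(u-u_2)(u_1-u_{12})-p_2(u-u_1)(u_2-u_{12})\\
   &\quad+p_1p_2(p_1-p_2)(u+u_1+u_2+u_{12}-p_1^2+p_1p_2-p_2^2),\\
\text{Q3:}\ \ &p_1(1-p_2^2)(uu_2+u_1u_{12})-p_2(1-p_1^2)(uu_1+u_2u_{12})\\
   &\quad-(p_1^2-p_2^2)\bigl(u_1u_2+uu_{12}
   +\delta^2(1-p_1^2)(1-p_2^2)/(4p_1p_2)\bigr),\\
\text{Q4:}\ \ &\sn p_1\,(uu_1+u_2u_{12})-\sn p_2\,(uu_2+u_1u_{12})\\
   &\quad-\sn(p_1-p_2)\bigl(u_1u_2+uu_{12}
   -k\sn p_1\sn p_2\,(1+uu_1u_2u_{12})\bigr).
\end{align*}
The lattice parameters $p_i$ are generic throughout, and $k^2\ne0,1$. We write
H3$^0$ and Q3$^0$ for the cases $\delta=0$.

Put $Q_i=\partial Q/\partial u_i$. If $i,j,k,l$ are the four corners, the
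\emph{biquadratic} $h^{k,l}=Q_iQ_j-Q\,\partial^2Q/\partial u_i\partial u_j$
depends only on $u_k,u_l$, and
\begin{equation}\label{eq:h}
Q_iQ_j=h^{k,l}\qquad\text{on } Q=0 .
\end{equation}
We need the following standard properties of the two lists
\cite{ABS03,ABS09}.
\begin{itemize}
\item[(S1)] Each $Q$ is invariant under the reflections
$(0\leftrightarrow1,\,2\leftrightarrow12)$ and
$(0\leftrightarrow2,\,1\leftrightarrow12)$, and forms a consistent cube with
copies of itself.
\item[(S2)] Up to a nonzero constant, the biquadratic of an edge with parameter
$p$ is a symmetric polynomial $h_p(u,v)$ that does not involve the other
parameter. For H1, H2, H3, Q1, Q3$^0$ it is, respectively,
\[
1,\quad u+v+p,\quad uv-\delta^2p,\quad (u-v)^2-\delta^2p^2,\quad (u-pv)(v-pu).
\]
For Q2, Q3 with $\delta\neq0$, and Q4, it is quadratic in $v$ and its
discriminant is not a square.
\item[(S3)] In the Q list all six biquadratics are nondegenerate: the curves of
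bidegree $(2,2)$ that they define in $\PP^1\times\PP^1$ contain no line on
which a coordinate is constant. In the H list there are no terms with
$uu_{12}$ or $u_1u_2$, so $h^{1,2}=Q_0Q_{12}$ and $h^{0,12}=Q_1Q_2$. Each of
these factors has degree one and contains both its variables.
\item[(S4)] If $j,k$ are the two neighbours of the corner $i$, then $Q_i=0$ can
be solved for $u_j$, and the solution depends on $u_k$. (This is read off from
the list.)
\end{itemize}
We write $f\approx g$ if $f/g$ is a nonzero constant on the solutions of the
scalar equation.

\section{Earlier work on two-component versions}

The simplest way to obtain a system from $Q$ is to take several copies of it
and to permute the names of the fields from one lattice point to the next. This
is Atkinson's Toeplitz extension \cite{Atk}, see also \cite{BHQK,FZZ}. It was
generalized, together with its consistent cubes and Lax pairs, by Zhang, van
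der Kamp and Zhang \cite{ZKZ}. Other multi-component relatives of the ABS
equations are found in \cite{BS,KNPT,Kels}, and the algebraic entropy of quad
systems is discussed in \cite{Gub}.

Hietarinta \cite{H22} formulated the classification problem studied here. He
found that each ABS equation has eight \emph{replacement pairs}, and stated
that there are no other pairs for H1, H3, Q1, Q3. The proof solves for the
coefficients in a quadratic ansatz. For H2 he found one further family, whose
integrability he left undecided, and Q2 and Q4 were not examined. By testing
the $8^3$ cubes made of replacement pairs he also found that eight of them are
consistent. To our knowledge the problem has not been taken further since.

We solve it for all seven equations, in Propositions \ref{P:list} and
\ref{P:cac}. Once the ansatz is dropped, the replacement pairs are not the
complete answer for any of them.

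Several ideas are borrowed. Lemma \ref{L:HB} is a statement of Hilbert--Burch
type, suggested by Brion's theorem that multiplicity-free varieties are
Cohen--Macaulay \cite{Brion}; our proof is elementary and does not use that
theorem. The link between determinantal representations and factorizations of
biquadratics, which lies behind Lemma \ref{L:tri}, is the subject of \cite{AV}.
The linear equations of Section \ref{S:suff} are discrete Moutard equations
\cite{NS}, and the one attached to H1 occurs, with an anticommuting second
field, in the super lattice KdV system \cite{XLL}. Triangular systems also
arise when the matrix equations of \cite{BS} are restricted to triangular
matrices, so we do not claim that every consistent pair below is new as an
individual system. The potentials \eqref{eq:pot} are a form of the Miura
relations in \cite{NAH}.

\section{Classification of the two-component versions}

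\subsection{The class of equations}

There are now eight variables $y_i,z_i$. A bullet denotes the exchange
$y_i\leftrightarrow z_i$ at all corners, and the \emph{reduction} of a
polynomial is obtained by setting $y_i=z_i=u_i$.

\begin{definition}\label{D2}
A \emph{version} of $Q$ consists of four pairs of equations $F_i=F_i\bu=0$, one
for each corner $i$, with the following properties.
\begin{itemize}
\item[\bf2.1] $F_i$ is multilinear and irreducible, and contains $y_i$ but not
$z_i$.
\item[\bf2.2] The reduction of $F_i$ is a nonzero constant multiple of $Q$.
\item[\bf2.3] The four pairs describe the same evolution: the graph obtained by
solving the $i$th pair for $(y_i,z_i)$ has a closure $X\subset\C^8$ that does
not depend on $i$.
\end{itemize}
\end{definition}

\paragraph{Remarks:}
\begin{itemize}
\item These are the conditions imposed on the four resolved pairs in
\cite[Sec.~3]{H22} (exchange rule, reduction, strong multilinearity), with no
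restriction on the total degree.
\item The variety $X$ is irreducible of dimension six. Any one of the four
pairs determines it, and hence determines the other three.
\item A multilinear $F$ that satisfies {\bf2.2} is automatically irreducible.
Indeed, in a factorization the two factors have no common variable. One factor
reduces to a multiple of $Q$, so it contains a variable from each corner. The
other then contains at most one variable from each corner and reduces to a
constant, so it is a constant.
\end{itemize}

\subsection{A determinant formula for all versions}

In this subsection $Q$ is any polynomial as in Definition \ref{D1}. Consider
the following data:
\begin{itemize}
\item a partition of the four corners into $r$ blocks $\beta=1,\dots,r$;
\item an $r\times r$ matrix $M(u)$ with $\det M=cQ$, $c\neq0$, whose row
$m_\beta$ is multilinear in the $u_i$, $i\in\beta$, and contains no other
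variable;
\item for each corner, a choice $(Y_i,Z_i)=(y_i,z_i)$ or $(z_i,y_i)$.
\end{itemize}
Define row vectors $S_\beta$, $D$ and polynomials $F_\beta$ by
\begin{gather}
S_\beta=\tfrac12\bigl(m_\beta(Y)+m_\beta(Z)\bigr),\qquad
D_\beta=\tfrac12\bigl(m_\beta(Y)-m_\beta(Z)\bigr),\qquad
D=\sum_\beta D_\beta,\notag\\
F_\beta=\det(S_1,\dots,S_\beta+D,\dots,S_r).\label{eq:det}
\end{gather}

\begin{prop}\label{P:det}
For any such data the pairs $F_\beta=F_\beta\bu=0$ form a version of $Q$, in
which the pair of a block is the resolved pair for each corner of that block.
Every version of $Q$ is obtained in this way.
\end{prop}

The proof needs two lemmas. Call a set of coordinates \emph{free} on an
algebraic set $X\subset\C^n$ if no nonzero polynomial in these coordinates
vanishes on $X$.

\begin{lemma}\label{L:count}
The multilinear polynomials vanishing on $X$ form a space whose dimension is at
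most the number of sets of coordinates that are not free.
\end{lemma}

\begin{proof}
Equivalently, the restrictions of the multilinear polynomials to $X$ span a
space $V$ whose dimension is at least the number of free sets. We use induction
on $n$, the case $n=0$ being trivial. Let $W\subset V$ come from the
polynomials without $x_n$. By induction, applied to the closure of the
projection of $X$, $\dim W$ is at least the number of free sets without $x_n$.

If $T\cup\{x_n\}$ is free, the projection of $X$ to these coordinates contains
a dense open set. Hence $T$ is free on $X_c=X\cap\{x_n=c\}$ for all but
finitely many $c$. Choose $c$ so that this holds for every such $T$, and so
that no component of $X$ lies in $x_n=c$. By induction, the image of $V$ under
restriction to $X_c$ has dimension at least the number of free sets containing
$x_n$. The kernel contains $(x_n-c)W\cong W$. Adding the two bounds gives the
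claim.
\end{proof}

Now let $X$ belong to a version. Put $G_{z_i}=F_i$ and $G_{y_i}=F_i\bu$, so
that $G_v$ does not contain the variable $v$. The projection of $X$ along $v$
is dense in the irreducible hypersurface $G_v=0$. Therefore
\begin{equation}\label{eq:elim}
\text{a polynomial that vanishes on $X$ and does not contain $v$ is a multiple
of $G_v$.}
\end{equation}
In particular $G_v$ does not contain $w$ if and only if $G_v$ and $G_w$ are
proportional. This splits the eight variables into classes $C_1,\dots,C_k$,
with pairwise coprime polynomials $G_1,\dots,G_k$, and $G_a$ contains exactly
the variables outside $C_a$. Let $\Sigma$ be the space of relations
\[
g_1G_1+\dots+g_kG_k=0,\qquad g_a\text{ multilinear in the variables of }C_a .
\]

\begin{lemma}\label{L:HB}
We have $\dim\Sigma=k-1$. If the columns of a matrix $H$ are a basis of
$\Sigma$, then the minor of $H$ without row $a$ is a nonzero constant multiple
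of $G_a$.
\end{lemma}

\begin{proof}
By \eqref{eq:elim}, a set of variables is free if its complement meets two
classes. So at most $1+\sum_a(2^{|C_a|}-1)$ sets are not free. The map
$(g_a)\mapsto\sum g_aG_a$ takes a space of dimension $\sum_a2^{|C_a|}$ to
multilinear polynomials that vanish on $X$. Lemma \ref{L:count} gives
$\dim\Sigma\ge k-1$.

Next we show that the columns of $H$ are independent over the field of rational
functions. Suppose that $Ht=0$, where $t\neq0$ has as few nonzero entries as
possible and one of them equals $1$. For $v\in C_a$ we have
$(\partial_vH)t=-H\partial_vt$. Only the $a$th entry of the left side can be
nonzero, while the right side is annihilated by the row $(G_1,\dots,G_k)$.
Hence both sides vanish, and $\partial_vt=0$ by minimality. So $t$ is constant,
which is impossible for a basis.

As $(G_1,\dots,G_k)H=0$, it follows that $H$ has exactly $k-1$ columns and that
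its signed maximal minors are $gG_1,\dots,gG_k$ with a rational $g\ne0$. Since
the $G_a$ are coprime, $g$ is a polynomial. The $a$th minor contains no
variable of $C_a$, so neither does $g$. This holds for every $a$, so $g$ is
constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:det}]
1. \emph{Every version has the form \eqref{eq:det}.} The variables $y_i$ and
$z_i$ lie in different classes, and the exchange permutes the classes. So
$k=2r$, and the classes are $Y_\beta=\{Y_i:i\in\beta\}$ and
$Z_\beta=Y_\beta\bu$ for some partition of the corners into $r$ blocks. Let
$F_\beta$ be the polynomial that omits $Z_\beta$, scaled so that it reduces to
$Q$. The exchange acts on $\Sigma$ as an involution, so $\Sigma$ has a basis of
relations of the form
\[
\sum_\beta\bigl(g_\beta(Z_\beta)F_\beta\pm g_\beta(Y_\beta)F_\beta\bu\bigr)=0 .
\]
A relation with the plus sign reduces to $\sum_\beta g_\beta(u)=0$. The terms
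have disjoint variables, so they are constants with sum zero. Hence the basis
has at most $r-1$ such relations. By Lemma \ref{L:HB} and {\bf2.2}, the columns
of $H$ stay independent after reduction, so the basis has at most $r$ relations
with the minus sign. Since $\dim\Sigma=2r-1$, both bounds are attained. The
rows of $H$ are therefore
\[
\bigl(m_\beta(Z),\,n_\beta\bigr),\qquad\bigl(-m_\beta(Y),\,n_\beta\bigr),
\]
where $m_\beta$ has $r$ entries, the $n_\beta\in\C^{r-1}$ have sum zero, and
any $r-1$ of them are independent.

Delete the row $(m_\beta(Z),n_\beta)$. For $\alpha\ne\beta$ replace the two
rows of the block $\alpha$ by half their difference, $(S_\alpha,0)$, and half
their sum, $(-D_\alpha,n_\alpha)$. Adding all the latter rows to
$(-m_\beta(Y),n_\beta)$ gives $(-S_\beta-D,0)$. Thus the minor is a nonzero
constant times the determinant \eqref{eq:det}. By Lemma \ref{L:HB} so is
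$F_\beta$, and reduction gives $\det M=cQ$.

2. \emph{Formula \eqref{eq:det} defines a version.} We have
$S_\beta+D=m_\beta(Y)+\sum_{\alpha\ne\beta}D_\alpha$, so $F_\beta$ omits
$Z_\beta$. Expand $F_\beta$ according to this sum. In the term with $D_\alpha$,
the rows $S_\alpha,D_\alpha$ may be replaced by $m_\alpha(Y),m_\alpha(Z)$ at
the cost of a constant factor. In every term the rows then have disjoint
variables, so $F_\beta$ is multilinear. It reduces to $cQ$, and {\bf2.1} and
{\bf2.2} follow.

Let $S$ be the matrix with rows $S_\beta$ and let $b_\beta$ be the $\beta$th
column of its adjugate. The pair $F_\beta=F_\beta\bu=0$ is equivalent to
$\det S=0$, $Db_\beta=0$. Take a point $y=z=u$ with $Q=0$ and all $Q_i\neq0$.
No $b_\beta$ vanishes there, because $cQ_i=(\partial m_\beta/\partial
u_i)\,b_\beta$ for $i\in\beta$. The adjugate of a singular matrix has rank at
most one, so near this point all the pairs have the same zero set. This set is
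an open piece of each of the four irreducible graphs, which proves {\bf2.3}.
\end{proof}

\subsection{Results for the ABS equations}

From now on $Q$ is in the H or Q list, and we put
\[
s_i=\tfrac12(y_i+z_i),\qquad d_i=\tfrac12(y_i-z_i).
\]

\begin{prop}\label{P:list}
The versions of $Q$ are exactly the following.
\begin{itemize}
\item[\rm I.] The eight \emph{replacement pairs} $Q(Y)=Q(Z)=0$.
\item[\rm II.] The sixteen families of \emph{one-corner pairs}
\begin{equation}\label{eq:II}
Q(Y)\big|_{Y_j=s_j}=\nu d_j,\qquad Q(Z)\big|_{Z_j=s_j}=-\nu d_j,
\end{equation}
where $j$ is any corner and $\nu\ne0$.
\item[\rm III.] The \emph{triangular pairs}
\begin{equation}\label{eq:III}
Q(s)=0,\qquad
\nu_0\rho_0\,d+\nu_1\rho_1\,d_1+\nu_2\rho_2\,d_2+Q_{12}(s)\,d_{12}=0,
\end{equation}
where $\nu_0\nu_1\nu_2\neq0$ and the polynomials $\rho_i(s)$ are given by
\[
\begin{array}{c|l|ccc}
 & Q & \rho_0&\rho_1&\rho_2\\ \hline
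\rm(a)&\rm H1,\ H2,\ H3&Q_0&1&1\\
\rm(b)&\rm H2,\ H3&Q_{12}&h_{p_2}(s,s_2)&h_{p_1}(s,s_1)\\
\rm(c)&\rm H3^0&Q_0&s_2&s_1\\
\rm(d)&\rm H3^0&Q_{12}&s&s\\
\rm(e)&\rm Q1,\ Q3^0&\varphi_2(s_1)-\varphi_1(s_2)&s_2-\varphi_2(s)
   &s_1-\varphi_1(s)
\end{array}
\]
Here $\varphi_i(s)=s\pm\delta p_i$ for {\rm Q1} and $\varphi_i(s)=p_i^{\pm1}s$
for {\rm Q3$^0$}, with the same sign for all $i$.
\end{itemize}
In particular {\rm Q2}, {\rm Q4}, and {\rm Q3} with $\delta\ne0$ have only the
types {\rm I} and {\rm II}.
\end{prop}

In \eqref{eq:III} the polynomials $F_{12}$ and $F_{12}\bu$ are the sum and the
difference of the two left sides. We first characterize pairs of this shape.

\begin{lemma}\label{L:tri}
Polynomials $F_i=Q(s)+\sum_jR_{i,j}(s)\,d_j$ define a version if and only if
\begin{itemize}
\item[\rm(i)] $R_{i,i}=Q_i$, and for $i\ne j$ the entry $R_{i,j}$ is
multilinear and contains neither $s_i$ nor $s_j$;
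\item[\rm(ii)] the $4\times4$ matrix $R$ has rank one at generic points of
$Q=0$.
\end{itemize}
In that case
\begin{equation}\label{eq:RR}
R_{i,j}R_{j,i}=h^{k,l}.
\end{equation}
\end{lemma}

\begin{proof}
Multilinearity means $(\partial_{s_j}\pm\partial_{d_j})^2F_i=0$, and the
absence of $z_i$ means $\partial_{s_i}F_i=\partial_{d_i}F_i$. Together these
are (i). The $i$th pair is $Q(s)=\sum_jR_{i,j}d_j=0$, so {\bf2.3} is (ii). By
(ii) and \eqref{eq:h}, equation \eqref{eq:RR} holds on $Q=0$. It involves only
$s_k,s_l$, so it holds identically.
\end{proof}

Conditions (i) and (ii) are preserved by transposition and by
$R_{i,j}\mapsto\nu_jR_{i,j}/\nu_i$. The latter accounts for the parameters in
\eqref{eq:III}.

\begin{proof}[Proof of Proposition \ref{P:list}]
1. \emph{The partitions $4$ and $3+1$.} With one block, \eqref{eq:det} is
$cQ(Y)$, which is type I. Suppose there are two blocks, one of them $\{j\}$.
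The two entries of its row are linearly independent, by Definition \ref{D1}.
After a constant column transformation the rows of $M$ are $(1,-u_j)$ and
$c\,(Q_j,Q|_{u_j=0})$, and any $c\ne0$ is allowed. For the large block,
\eqref{eq:det} is then $c\,Q(Y)|_{Y_j=s_j}\mp d_j$, which is type II.

2. \emph{In all other cases the entries of $M$ have degree at most one.} This
needs proof only for a block $\{i,j\}$ in a partition $2+2$ or $2+1+1$.
Expanding along its row gives $cQ=m(u_i,u_j)\,b(u_k,u_l)$. We claim that the
cofactors in $b$ are linearly independent and, as forms of bidegree $(1,1)$,
have a common zero $(c_k,c_l)\in\PP^1\times\PP^1$.

For $r=2$, dependence would make $Q$ factorize, and two such forms always have
a common zero. For $r=3$, $b$ is the cross product of the rows of $k$ and $l$.
The values of these rows span two planes in $\C^3$, and the planes are
distinct, since otherwise $Q$ would factorize or lose a variable. Hence the
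cross products span $\C^3$, and the common line of the planes gives the common
zero.

Thus $Q$ vanishes identically in $u_i,u_j$ at $(c_k,c_l)$. So $Q$ factorizes at
$u_k=c_k$, and $h^{i,k}$ and $h^{j,k}$ vanish on that line. The same holds with
$l$ in place of $k$. By (S3) this is impossible in the Q list. One of
$\{i,k\},\{j,k\}$ is an edge, so in the H list (S2) forces $c_k=c_l=\infty$,
or $c_k,c_l\in\{0,\infty\}$ for H3$^0$.

Suppose that $\{k,l\}$ is an edge, say $\{0,1\}$. At $(\infty,\infty)$ the
value of $Q$ is the coefficient of $uu_1$, which is nonzero. For H3$^0$ the
values at the other three points are $p_1u_2u_{12}$, $-p_2u_2$ and
$-p_2u_{12}$, again nonzero. Hence $\{k,l\}$ and $\{i,j\}$ are the diagonals.
Then $Q$ has no term with $u_iu_j$, and since the cofactors are independent,
neither has $m$.

It follows that $S=M(s)$ and that $D$ is linear in $d$ with constant
coefficients. So Lemma \ref{L:tri} applies, and it remains to find the possible
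last rows of $R$.

3. \emph{Q2, Q4, and Q3 with $\delta\ne0$.} By (S2) the edge biquadratics have
no factorization \eqref{eq:RR}, so there is no $R$.

4. \emph{The H list.} By \eqref{eq:RR} and (S3), $R_{12,0}\approx Q_0$ or
$Q_{12}$, and $R_{2,1}\approx Q_2$ or $Q_1$. For H1 we have $Q_0=-Q_{12}$ and
$R_{12,1},R_{12,2}$ are constants, which gives (a). For H2 and H3, condition
(ii) and \eqref{eq:h} give
\[
\frac{R_{12,1}}{R_{0,1}}=\frac{R_{12,0}}{Q_0}\approx1\ \text{ or }\
\frac{h^{0,2}}{h^{2,12}},\qquad
\frac{R_{12,1}}{R_{12,2}}=\frac{R_{2,1}}{Q_2}\approx1\ \text{ or }\
\frac{h^{0,2}}{h^{0,1}} .
\]
In each relation the outer members involve only three variables, so they are
proportional identically. In the first relation the value $1$ occurs exactly
when $R_{12,1}$ does not contain $s$. In the second it occurs exactly when
$R_{12,1}$ does not contain $s_2$. So the last row is determined by $R_{12,1}$,
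which is a divisor of $h^{0,2}$. The divisors $1$ and $h^{0,2}$ give (a) and
(b). Only H3$^0$ has further divisors, $s_2$ and $s$, and they give (c) and
(d).

Conversely, (a) and (c) are realized by
\begin{equation}\label{eq:mat}
\begin{pmatrix}Q_0&1&1&Q_{12}\\ h^{2,12}&Q_1&Q_1&h^{0,2}\\
h^{1,12}&Q_2&Q_2&h^{0,1}\\ Q_0&1&1&Q_{12}\end{pmatrix},\qquad
\begin{pmatrix}Q_0&s_2&s_1&Q_{12}\\ -cs_{12}&Q_1&-Q_2&cs\\
cs_{12}&-Q_1&Q_2&-cs\\ Q_0&s_2&s_1&Q_{12}\end{pmatrix},
\end{equation}
where $c=p_1^2-p_2^2$. These have rank one by \eqref{eq:h} and, for the second,
by $Q=s_1Q_1+s_2Q_2$. Their transposes realize (b) and (d).

5. \emph{Q1 and Q3$^0$.} Let $\mu_i$ be the slope of $\varphi_i$. Put
$P_i=p_i$ for Q1 and $P_i=1-\mu_i^2$ for Q3$^0$, and write
\begin{gather*}
\xi_i=s_i-\varphi_i(s),\qquad \xi_i^*=s-\varphi_i(s_i),\\
K=\varphi_2(s_1)-\varphi_1(s_2),\qquad K^*=\varphi_2(s_2)-\varphi_1(s_1).
\end{gather*}
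After multiplying $Q$ by a constant we have
\begin{subequations}\label{eq:Qform}
\begin{align}
Q&=P_2\,\xi_1\,(s_2-\varphi_1(s_{12}))-P_1\,\xi_2\,(s_1-\varphi_2(s_{12}))
\label{eq:Qa}\\
 &=P_2\,\xi_1^*\,(s_{12}-\varphi_1(s_2))-P_1\,\xi_2^*\,(s_{12}-\varphi_2(s_1)).
\label{eq:Qb}
\end{align}
\end{subequations}
The first line is checked by expansion and the second is its reflection.
Expanding \eqref{eq:Qb} about $s_{12}=\varphi_2(s_1)$ gives
\begin{equation}\label{eq:key}
Q_{12}\,(s_{12}-\varphi_2(s_1))=-P_2K\xi_1^*\qquad\text{on }Q=0 .
\end{equation}
Let $\rho=(K,\xi_2,\xi_1,Q_{12})$ be the row (e). Its image under the
reflection $(0\leftrightarrow1,\,2\leftrightarrow12)$ is
\[
\rho'=\bigl(s_{12}-\varphi_2(s_1),\ \varphi_2(s)-\varphi_1(s_{12}),\ Q_2,\
\xi_1^*\bigr),
\]
which has the shape that (i) requires of row $2$. Now \eqref{eq:key} says
$\rho_0/\rho_{12}\approx\rho'_0/\rho'_{12}$, and its reflection says
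$\rho_1/\rho_2\approx\rho'_1/\rho'_2$. The relation
$Q_2Q_{12}\approx\xi_1\xi_1^*$ from (S2) says
$\rho_2/\rho_{12}\approx\rho'_2/\rho'_{12}$. So $\rho'$ becomes proportional to
$\rho$ on $Q=0$ once its entries are rescaled by constants. Interchanging the
directions $1$ and $2$ gives row $1$, and composing the two reflections gives
row $0$. Hence (e) is realized. As $R_{0,12}\approx K^*$, we also obtain
$h^{1,2}\approx KK^*$.

For uniqueness, \eqref{eq:RR} now shows that in any admissible $R$ the entries
$R_{12,0},R_{12,1},R_{12,2}$ are multiples of $K,\xi_2,\xi_1$, each with or
without a star. For Q1 with $\delta=0$ a star only changes the sign. In the
other cases, suppose that $R_{12,j}$ is unstarred and $R_{12,k}$ is starred, so
that $R_{k,12}$ is unstarred. By (ii), $R_{12,j}R_{k,12}$ vanishes wherever
$Q=Q_{12}=0$. By \eqref{eq:Qb} this includes the line $\xi_1^*=\xi_2^*=0$. But
none of $K,\xi_1,\xi_2$ vanishes identically on that line. So either no entry
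or every entry is starred, and these are the two signs in (e).
\end{proof}

\paragraph{Remarks:}
\begin{itemize}
\item Type II is easily verified directly. The pair \eqref{eq:II} is already
resolved for the corners other than $j$. If $Q(Y)=Y_jB+A$, its resolution at
$j$ is
\[
(B+B\bu)\,y_j+A+A\bu=(AB\bu-A\bu B)/\nu ,
\]
which is multilinear and reduces to $2Q=0$.
\item The count of coefficients in \cite{H22} shows that the resolved
polynomials are there taken to be a quadratic form plus a constant. For H1, and
for H3, Q1, Q3 with $\delta\ne0$, every pair of type II or III has a linear
term in some resolution. For these equations our list therefore agrees with
that computation within its ansatz.
\item The exceptional H2 pair of \cite[Sec.~3.2.1]{H22}, with its scaling
parameter $\epsilon$ equal to $1$, is family (b). In our variables it is H2 for
$s$ together with
\begin{equation}\label{eq:H2}
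(s_2-s_1-p_1+p_2)(d_{12}+\nu_0d)+\nu_1(s+s_2+p_2)d_1+\nu_2(s+s_1+p_1)d_2=0 .
\end{equation}
\end{itemize}

\section{Integrability}

As in \cite{H22}, we consider cubes whose bottom, back and left faces carry
versions of one ABS equation, with the appropriate lattice parameters, and
whose other faces carry the shifted pairs. The three versions are chosen
independently, now from the whole list of Proposition \ref{P:list}. For types I
and II write $Y_i=s_i+\varepsilon_id_i$ with $\varepsilon_i=\pm1$. A
replacement pair is \emph{even} if
$\varepsilon_0\varepsilon_1\varepsilon_2\varepsilon_{12}=1$.

\begin{prop}\label{P:cac}
A version is the bottom of a consistent cube if and only if it is
\begin{itemize}
\item an even replacement pair, or
\item a triangular pair of {\rm H1}, or a triangular pair from the families
{\rm(c), (d), (e)}, with arbitrary nonzero $\nu_0,\nu_1,\nu_2$.
\end{itemize}
\end{prop}

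The even replacement pairs are consistent, because exchanging $y$ and $z$ at
suitable lattice points decouples them \cite{ZKZ,H22}. The next two subsections
prove the rest.

\subsection{The consistent triangular pairs}\label{S:suff}

Let $T_j$ denote the shift in direction $j$. Put $x_i=s_i$, $c_i=p_i^2$ for H1,
and $x_i=s_i/(p_is)$, $c_i=-p_i^{-2}$ for H3$^0$. Both scalar equations then
read
\begin{equation}\label{eq:x}
T_jx_i=g_j+\frac{c_i-c_j}{x_i-x_j},
\end{equation}
with $g_j=s$ and $g_j=-c_j/x_j$, respectively.

\begin{lemma}\label{L:mout}
If $a_i^2-c_i$ does not depend on $i$, then the equations
\begin{equation}\label{eq:mout}
d_{ij}-d=\frac{a_i+a_j}{x_i-x_j}\,(d_i-d_j)
\end{equation}
are consistent around the cube.
\end{lemma}

\begin{proof}
Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$, and put
\[
N=\sum c_i(x_j-x_k),\qquad \omega_i=(a_i+a_j)(a_i+a_k)(x_j-x_k).
\]
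Since $(a_i+a_j)(a_i+a_k)-c_i$ does not depend on $i$, we have
$\omega_1+\omega_2+\omega_3=N$. By \eqref{eq:x},
$T_3(x_1-x_2)=N/\bigl((x_1-x_3)(x_2-x_3)\bigr)$. The top equation therefore
gives
\begin{equation}\label{eq:d123}
d_{123}=d_3+\frac{\omega_1(d_1-d_3)+\omega_2(d_2-d_3)}{N}
=\frac{\omega_1d_1+\omega_2d_2+\omega_3d_3}{\omega_1+\omega_2+\omega_3},
\end{equation}
and this is cyclically symmetric.
\end{proof}

\paragraph{H1 and family (d).}
Multiplying $d$ at the lattice point $(n_1,n_2,n_3)$ by
$\alpha_1^{n_1}\alpha_2^{n_2}$ preserves consistency. It only rescales the
parameters $\nu_i$, in the same way on opposite faces. By choosing
$\alpha_1\alpha_2$ and $\alpha_1/\alpha_2$ we bring the given bottom equation
to the form $d_{12}-d=\kappa(d_1-d_2)/(x_1-x_2)$ with $\kappa\ne0$. Now set
\[
a_1+a_2=\kappa,\qquad a_1-a_2=(c_1-c_2)/\kappa,\qquad a_3^2=a_1^2-c_1+c_3 .
\]
Since $c_i\ne c_j$, no $a_i+a_j$ vanishes. So all the equations
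\eqref{eq:mout} belong to the family, and Lemma \ref{L:mout} applies.

\paragraph{Family (c).}
The point transformation $(s,d)\mapsto(1/s,d/s)$ preserves H3$^0$. Because
$sQ_0+s_{12}Q_{12}=0$, it maps family (c) onto family (d).

\paragraph{Family (e).}
Let $s$ be a generic solution of the scalar cube, and let $\gamma_i^2=P_i$.
There are nonzero numbers $v_a,w_a$ at the vertices such that
\begin{equation}\label{eq:pot}
s_b-\varphi_i(s_a)=\gamma_i\,v_aw_b
\end{equation}
for every ordered pair $(a,b)$ of neighbours in direction $i$. Indeed, the
system splits into two according to the parity of $a$. Each half has one
unknown for each vertex and one equation for each edge, and its solvability
condition around a face is the vanishing of \eqref{eq:Qa} or \eqref{eq:Qb}.

With $\pi_i=\gamma_i/\mu_i$ we obtain
\begin{align*}
K&=\mu_2\xi_1-\mu_1\xi_2=\mu_1\mu_2\,v\,(\pi_1w_1-\pi_2w_2),\\
Q_{12}&=P_1\mu_2\xi_2-P_2\mu_1\xi_1
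 =\gamma_1\gamma_2\mu_1\mu_2\,v\,(\pi_1w_2-\pi_2w_1),
\end{align*}
and \eqref{eq:key} becomes $\pi_1(ww_1+w_2w_{12})=\pi_2(ww_2+w_1w_{12})$. The
same holds on every face, so $w$ solves H3$^0$ with parameters $\pi_i$, and the
formula for $Q_{12}$ shows that its denominators do not vanish. After division
by $v$, the linear equation of (e) for $s$ is the linear equation of (c) for
$w$, with the $\nu_i$ multiplied by constants. So the consistency of (e)
follows from that of (c).

\subsection{No other pair is consistent}

Take a consistent cube and linearize it in $d$ at $d=0$, over a generic
solution $s$ of the scalar cube. All the rational maps involved are regular
there. We get one equation $\sum\rho_ad_a=0$ on each face, and the six
equations have a four-dimensional space of solutions. Only this property will
be used, and it is preserved by the reflections of the cube.

For type I we have $\rho_a=\varepsilon_aQ_a$. For type II the same holds except
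that $\rho_j=-\nu$. For type III, $\rho$ is a row of $R$. Accordingly an edge
$\{a,b\}$ of a face is of one of two kinds:
\[
\text{\emph{plain}:}\quad\frac{\rho_a}{\rho_b}=\pm\frac{Q_a}{Q_b},\qquad\qquad
\text{\emph{mixed}:}\quad\frac{\rho_a}{\rho_b}=\frac{R_{b,a}}{Q_b}
=\frac{Q_a}{R_{a,b}} .
\]
Here $R_{a,b},R_{b,a}$ are polynomials in the variables of the opposite edge,
and their product is its biquadratic. In type I all edges are plain, and in
type III all are mixed. In type II the two edges at $j$ are mixed, with
$R_{a,j}$ constant, and the other two are plain.

\begin{lemma}\label{L:belt}
Consider each edge of a given face as an edge of the other face that contains
it. Then the four edges are all plain or all mixed.
\end{lemma}

\begin{proof}
It suffices to treat the front. Take the solution of the linear system with
$d=d_2=d_3=0$ and $d_1=1$. It vanishes on the back. So along each edge
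$\{a,b\}$ of the front, $d_b/d_a=-\rho_a/\rho_b$, with $\rho$ taken in the
adjacent face.

Now fix the values of $s$ on the back. Then $s_1,s_{12},s_{13},s_{123}$ are
M\"obius functions of $s_1\in\PP^1$. Let $t_a$ be the pole of $s_a$. By (S4),
$t_{12}$ and $t_{13}$ are finite, and $t_{12}$ depends on $s_2$ while $t_{13}$
does not. So $t_1,t_{12},t_{13}$ are distinct, and by reflection all four poles
are distinct.

In the face adjacent along $\{a,b\}$, the function $Q_b$ has divisor
$[t_b]-[t_a]$, and $Q_a$ has the opposite divisor. Hence $d_b/d_a$ has divisor
\begin{equation}\label{eq:div}
n\,\bigl([t_a]-[t_b]\bigr),\qquad n=2\text{ for a plain edge},\quad
n=1\text{ for a mixed edge}.
\end{equation}
The product of the four ratios around the front is $1$, so the four values of
$n$ are equal.
\end{proof}

We keep the special solution $d$ of this proof, and treat the excluded bottoms
in three cases.

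\paragraph{1. Type II, (a) or (b), with $Q$ different from H1.}
After a reflection, the bottom edge $\{1,12\}$ is mixed. Its two polynomials
are a constant and a multiple of $h_{p_2}$; for (a) and (b) see
\eqref{eq:mat}. By Lemma \ref{L:belt} the edge $\{1,13\}$ of the left face is
mixed too. Call its polynomials $U,U'$, so that $UU'\approx h_{p_3}$.

For a mixed edge, $(\rho_a/\rho_b)^2=(R_{b,a}/R_{a,b})\,Q_a/Q_b$. Multiply
these relations around the front. The left sides give $1$, and so do the
factors $Q_a/Q_b=-\partial s_b/\partial s_a$. Since opposite faces carry the
same pair, we get, after interchanging $U$ and $U'$ if necessary,
\[
\frac{h_{p_2}(s,s_2)}{h_{p_2}(s_3,s_{23})}
=\frac{U(s,s_3)\,U'(s_2,s_{23})}{U'(s,s_3)\,U(s_2,s_{23})} .
\]
On the other hand, \eqref{eq:h} for the back face gives
\[
h_{p_2}(s,s_2)\,h_{p_2}(s_3,s_{23})\approx(UU')(s,s_3)\,(UU')(s_2,s_{23}).
\]
Multiplying the two relations and taking a square root,
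\[
h_{p_2}(s,s_2)\approx U(s,s_3)\,U'(s_2,s_{23}).
\]
Let $s_{23}\to\infty$ with $s,s_3$ fixed. By (S4), $s_2$ tends to a finite
generic value. The left side stays finite, so $U'$ does not depend on its
second argument. Letting $s_3\to\infty$ with $s_2,s_{23}$ fixed gives the same
for $U$. Then the symmetric polynomial $h_{p_3}$ is constant, which happens
only for H1.

\paragraph{2. Type II for H1.}
After a reflection, $j=12$. The bottom edges $\{1,12\}$ and $\{2,12\}$ are
mixed and $\{0,1\}$ is plain. Apply Lemma \ref{L:belt} to the right and the
left face. It shows that in the front $\{12,123\}$ is mixed and $\{1,13\}$ is
plain. So the front is of type II, and after a reflection in the third
direction its special corner is $123$. Its linear equation is
\[
\pm(s_{12}-s_{13})\,d_1+(s_1-s_{123})(\pm d_{12}\pm d_{13})=\nu'd_{123}.
\]
Consider this at the point $t_{12}$. We have $d_1=1$, and by \eqref{eq:div}
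with $n=1$, $d_{12}$ has a simple pole there while $d_{13}$ and $d_{123}$ are
finite. By H1, $s_1-s_{123}\approx1/(s_{12}-s_{13})$ vanishes there. So the
first term has a pole and no other term has one, a contradiction.

\paragraph{3. Odd replacement pairs.}
Let the bottom be of type I. By Lemma \ref{L:belt} each side face has two
opposite plain edges, so it is of type I too. Put
$\tau_a=\partial s_a/\partial s_1$ with the back fixed. On the front we have
$d_a=\eta_a\tau_a$ with signs $\eta_a$, where $\eta_a\eta_b$ is the value of
$\varepsilon_a\varepsilon_b$ in the face adjacent along $\{a,b\}$. The linear
equation of the front and the derivative of its scalar equation are
\[
\sum\varepsilon_a\eta_aQ_a\tau_a=0,\qquad\sum Q_a\tau_a=0 .
\]
Suppose the signs $\varepsilon_a\eta_a$ are not all equal. Then the four
nonzero terms $Q_a\tau_a$ cancel in pairs, and one pair lies among the vertices
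$1,12,13$. Use the independent variables $s,s_1,s_{12},s_{13}$. The $Q_a$ of
the front do not depend on $s$. By \eqref{eq:h}, $\tau_1=1$,
$\tau_{12}\approx h^{0,12}/h^{0,1}$ and $\tau_{13}\approx h^{0,13}/h^{0,1}$.
The ratio of any two of these does depend on $s$, because by (S3) a diagonal
biquadratic is not a product of functions of one variable. This is a
contradiction.

So the signs are equal, and the two faces at an edge assign the same value to
$\varepsilon_a\varepsilon_b$. By symmetry this holds at every edge of the cube.
The left and right faces carry the same pair, so in the bottom
$\varepsilon_0\varepsilon_1=\varepsilon_2\varepsilon_{12}$, and the bottom is
even. This completes the proof of Proposition \ref{P:cac}. \qed

\paragraph{Remarks:}
\begin{itemize}
\item For H2, Q2, Q4, and for H3 and Q3 with $\delta\ne0$, every face of a
consistent cube must be of type I. By case 3 the cube is then fixed by one sign
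for each direction. So the eight cubes of \cite{ZKZ,H22} are the only
consistent ones among all versions.
\item The pair \eqref{eq:H2} lies in no consistent cube of the kind considered,
whatever the $\nu_i$ are. Nevertheless it has the same algebraic entropy as H2,
and the same is true of every triangular pair and its scalar equation. To see
this, suppose that $s$ has degree at most $\Delta(n)$ within $n$ steps of an
initial staircase. A value of $d$ is a sum over lattice paths of products of
coefficients, and each of $O(n^2)$ squares contributes at most once to a
product. Taking a common denominator shows that $d$ has degree
$O(n^2\Delta(n))$.
\end{itemize}

\subsection{B\"acklund transformation and Lax pair}

It is stressed in \cite{H22} that a consistent cube should also be able to
reproduce its bottom equation from its sides. This is the case for the cubes of
Section \ref{S:suff}. The equations for $s$ form the usual B\"acklund
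transformation of the ABS equation \cite[Sec.~3.3]{HJN}, so only $d$ has to be
considered.

\begin{prop}
In the cubes of Section \ref{S:suff}, over a generic scalar solution $s$,
elimination of $d_{13},d_{23},d_{123}$ from the four side equations gives a
nonzero multiple of the bottom equation for $d$.
\end{prop}

\begin{proof}
The transformations of Section \ref{S:suff} multiply each $d_a$ by a nonzero
factor, so it suffices to treat \eqref{eq:mout}. The difference between the
front and right values of $d_{123}$ is a linear form in
$d,d_1,d_2,d_{12},d_3$. By consistency it vanishes whenever the bottom equation
holds, so it is a multiple of that equation. Its coefficient of $d_{12}$ is
\[
(x_1-x_2)\bigl[(a_2+a_3)(x_1-x_3)-(a_1+a_3)(x_2-x_3)\bigr]/N ,
\]
which is not zero.
\end{proof}

In a triangular side pair, $s_{i3}$ and $d_{i3}$ are fractions of degree one in
$(s_3,d_3)$ with a common denominator. The Lax matrices therefore act on
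$\psi\propto(1,s_3,d_3)^T$ and are $3\times3$. As an example take H1, with
spectral parameter $\lambda=a_3$. Then $T_i\psi=L_i\psi$ with
\[
L_i=\begin{pmatrix}s_i&-1&0\\ ss_i+a_i^2-\lambda^2&-s&0\\
s_id+(a_i+\lambda)d_i&-d&-(a_i+\lambda)\end{pmatrix}.
\]
The entries $(1,1)$ and $(3,2)$ of $(T_2L_1)L_2=(T_1L_2)L_1$ are
\[
(s_{12}-s)(s_1-s_2)=a_1^2-a_2^2,\qquad
(a_1-a_2)(d_{12}-d)=(s_{12}-s)(d_1-d_2),
\]
which is the bottom pair. Conversely, if the bottom pair holds, the two
products are proportional by consistency, and they are equal because their
$(3,3)$ entries agree.

\section{Conclusions}

We have solved the classification problem of \cite{H22} without restricting the
degree of the equations. The versions of any scalar quad equation are given by
the determinant \eqref{eq:det}. For the H and Q lists they are the replacement
pairs, the one-corner pairs \eqref{eq:II} and the triangular pairs
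\eqref{eq:III}. This settles the open cases H2, Q2 and Q4, and it shows that
H1, H3, Q1 and Q3 also have more than eight versions.

We have also decided, for every version, whether it lies in a consistent cube
of versions. The replacement pairs account for all such cubes except in the
cases H1, H3$^0$, Q1 and Q3$^0$. These have in addition three-parameter
families with B\"acklund transformations and $3\times3$ Lax pairs.

Our negative results concern cubes with the same pair on opposite faces, and
they do not exclude other forms of integrability. In particular we have not
determined the algebraic entropy of the one-corner pairs. The problem for three
or more components also remains open, since Lemma \ref{L:HB} relies on $X$
having codimension two.

\end{document}
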